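\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\usepackage[T1]{fontenc}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{question}[subsection]{Question}
\numberwithin{equation}{subsection}

\newcommand{\F}{\mathbb F}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Ql}{\overline{\mathbb Q}_\ell}
\newcommand{\EIK}{\mathrm{EIK}}
\newcommand{\bN}{\mathbf N}
\newcommand{\bT}{\mathbf{Tr}}
\newcommand{\Sw}{\mathrm{Sw}}

\begin{document}

\title[Exotic inverted Kloosterman sums]{A short proof of the Fu--Wan theorem on
exotic inverted Kloosterman sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $B$ be an \'etale algebra of degree $n+1$ over a finite field of characteristic
$p$. Fu and Wan proved that the exotic inverted Kloosterman sums of $B$ are given,
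apart from an explicit term, by a lisse sheaf of weights at most $n$. Its rank is
$2n+2$ if $p\nmid n+1$ and $n+1$ otherwise, and one point has to be removed if $p=2$
and $n\equiv1\pmod 4$. We give a short proof of the full theorem. Everything is
reduced to the Euler characteristics of the stalks. These do not depend on the
multiplicative characters, and for one choice of characters the Hasse--Davenport
relation evaluates them directly.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Inverted Kloosterman sums over an \'etale algebra}
Fix a finite field $\F_q$ of characteristic $p$, an algebraic closure $\F$, and a
prime $\ell\ne p$. Let $B$ be a finite \'etale $\F_q$-algebra of degree $n+1\geq2$,
with trace $\bT$ and norm $\bN$. Given characters $\chi:B^*\to\Ql^*$ and
$\psi:\F_q\to\Ql^*$ with $\psi\ne1$, the \emph{exotic inverted Kloosterman sum} at
$a\in\F_q^*$ is
$$\EIK(\F_q,a)=\sum_{\substack{x\in B^*,\ \bN(x)=a\\ \bT(x)\ne0}}
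\chi(x)\,\psi\Big(\frac1{\bT(x)}\Big).$$
It goes back to Katz \cite{K}, who estimated it for $n=1$. Lin and Wan \cite{LW}
treated $B=\F_q^{n+1}$ when $p\nmid n+1$, and Fu and Wan \cite{FW} settled the general
case. The bounds of \cite{FW} are in turn the input for the work of Wan and Zhang
\cite{WZ} on semisimple algebras. To state them, write once and for all
$$n+1=p^km,\qquad k\geq0,\quad p\nmid m.$$
When $k>0$ we normalize $\psi$ as in \cite{FW}: we assume that
$\psi=\psi_0\circ\mathrm{Tr}_{\F_q/\F_p}$ for a character $\psi_0$ of $\F_p$.

\begin{theorem}[Fu--Wan]\label{bound}
Put $R=2n+2$ if $k=0$ and $R=n+1$ if $k>0$. Let $a\in\F_q^*$, and assume
$a\neq m^{-(n+1)}$ if $p^k=2$. Then
$$\Big|\EIK(\F_q,a)+\frac1q\sum_{x\in B^*,\ \bN(x)=a}\chi(x)\Big|\leq R\,q^{n/2}.$$
\end{theorem}

The inner sum equals $\chi_0(a)|B^*|/(q-1)$ if $\chi=\chi_0\circ\bN$ for a character
$\chi_0$ of $\F_q^*$, and is zero otherwise. Theorem \ref{bound} comes from a statement
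about sheaves, for which we need some notation.

\subsection{Lang sheaves}\label{lang}
Let $G$ be a connected commutative algebraic group over a finite field $E$. A character
$\rho$ of $G(E)$ defines a lisse sheaf of rank one on $G$, pure of weight $0$, whose
trace function over any finite extension of $E$ is $\rho$ composed with the norm. This
construction is compatible with homomorphisms, products and finite extensions of $E$,
and the sheaf is multiplicative. In particular, over $\F$ it is isomorphic to each of
its translates. If $\rho\ne1$, its cohomology with compact support over $\F$ is zero.
See \cite[Sommes trig., 1.4--1.8 and 2.7*]{SGA}.

For $G=\mathbb G_a$ we get the Artin--Schreier sheaf $\mathcal L_\psi$, and
$\mathcal L_\psi(f)$ will denote its inverse image by a function $f$. For $G=\Gm$ we get
the \emph{Kummer sheaves}, which are tame at $0$ and $\infty$. For the torus
$T=\mathrm{Res}_{B/\F_q}\Gm$, whose group of rational points is $B^*$, we get a sheaf
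$\mathcal K_\chi$. The trace and the norm are morphisms $\bT:T\to\mathbb A^1$ and
$\bN:T\to\Gm$. Over a finite field that splits $B$, the torus $T$ becomes $\Gm^{n+1}$,
these morphisms become the sum and the product of the coordinates, and
$\mathcal K_\chi$ becomes an external product of Kummer sheaves.

\subsection{The inverted Kloosterman complex}
Let $U\subset T$ be the open set $\bT\ne0$, and put
$$\EIK=R(\bN|_U)_!\big(\mathcal K_\chi\otimes\mathcal L_\psi(1/\bT)\big)
\in D^b_c(\mathbb G_{m,\F_q},\Ql).$$
By the trace formula, its Frobenius trace at $a\in\F_q^*$ is $\EIK(\F_q,a)$. The
purpose of this paper is to give a new proof of the main theorem of \cite{FW}.

\begin{theorem}[Fu--Wan]\label{main}
There is a distinguished triangle
$$\mathcal H[-n]\to\EIK\to R\bN_!\mathcal K_\chi(1)[1]\to$$
in $D^b_c(\mathbb G_{m,\F_q},\Ql)$ for which the following hold.
\begin{enumerate}[(i)]
\item If $\chi$ is nontrivial on the kernel of $\bN:B^*\to\F_q^*$, then
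$R\bN_!\mathcal K_\chi=0$. Otherwise $\chi=\chi_0\circ\bN$ for a character $\chi_0$ of
$\F_q^*$, and $R\bN_!\mathcal K_\chi\cong\mathcal K_{\chi_0}\otimes R\bN_!\Ql$.
\item If $k=0$, then $\mathcal H$ is a lisse sheaf of rank $2n+2$ on $\Gm$, mixed of
weights $\leq n$.
\item If $p^k>2$, then $\mathcal H$ is a lisse sheaf of rank $n+1$ on $\Gm$, mixed of
weights $\leq n$. If $p^k=2$, the same is true of the restriction of $\mathcal H$ to
$\Gm-\{m^{-(n+1)}\}$.
\end{enumerate}
\end{theorem}

The proof in \cite{FW} applies Fu's theory of GKZ hypergeometric sheaves \cite{F} to two
families of Laurent polynomials. It has to find the faces and volumes of their Newton
polytopes and to check nondegeneracy. The recent rank formula of Rojas-Le\'on \cite{RL}
for hypergeometric sheaves on tori rests on the same theory.

Our argument has two steps. In Section 2 we show that a complex such as $\mathcal H$ is
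a lisse sheaf wherever the Euler characteristic of its stalks is constant, and that this
number does not depend on the multiplicative characters. In Section 3 we compute it for
well chosen characters. They make the sum collapse, to an explicit expression if $k=0$
and to sums in one variable if $k>0$. Besides the general formalism of $\ell$-adic
sheaves, we use Artin's affine vanishing theorem, the Grothendieck--Ogg--Shafarevich
formula, Deligne's bound on weights, and the Hasse--Davenport relations. No theorem on
toric sums or on Kloosterman or hypergeometric sheaves is needed.

\begin{remark}
Several ingredients are known, and we reprove them. The construction of the triangle
with two auxiliary variables is that of \cite{FW}, which follows \cite{LW}. The use of
$p$-th powers when $k>0$ also comes from \cite{FW}. The complexes in Lemma
\ref{monomial} are hypergeometric in the sense of Katz \cite[Chapter 8]{K1} and
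Gabber--Loeser \cite{GL}, and their perversity is a case of \cite[8.1.3]{GL}. (Katz's
structure theory, which depends on an analysis of local monodromy, would offer another
route to Theorem \ref{main}.) Part (ii) of that lemma is an instance of Deligne's
theorem on tame twists \cite{I}, and the criterion in part (iii) is in
\cite[Proposition 11]{K2}. Lemma \ref{HD} is the numerical form of \cite[5.6.2]{K0}.
Our contribution is to obtain lisseness, the rank and the exceptional point together
from the specialization of characters in Lemma \ref{rank}.
\end{remark}

\section{Euler characteristics and Gauss sums}

\subsection{Euler characteristics}\label{euler}
For a complex $K$ on a variety $X$ over $\F$, we write $H^i(K)$ for its cohomology
sheaves and put $e_c(X,K)=\sum_i(-1)^i\dim H^i_c(X,K)$. For a constructible sheaf
$\mathcal F$ on $\Gm$ of generic rank $h$, the Grothendieck--Ogg--Shafarevich formula
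\cite[2.2.1.2]{L} reads
\begin{equation}\label{GOS}
-e_c(\Gm,\mathcal F)=\Sw_0\mathcal F+\Sw_\infty\mathcal F
+\sum_{t\in\F^*}\big(\Sw_t\mathcal F+h-\dim\mathcal F_t\big).
\end{equation}

Euler characteristics can be read off from character sums. Define the \emph{degree} of
a sequence of the form $S_\nu=\sum_j n_j\alpha_j^\nu$ $(\nu\geq1)$, with
$n_j\in\mathbb Z$ and $\alpha_j\in\Ql^*$, to be $\sum_jn_j$. It is well defined because
distinct sequences $(\alpha^\nu)$ are linearly independent. It is additive, and is
unchanged if $S_\nu$ is multiplied by $\alpha^\nu$. Suppose $(X,K)$ is defined over a
finite field $E$, and let $E_\nu$ be the extension of $E$ of degree $\nu$. By the trace
formula, the sum of the trace function of $K$ over $X(E_\nu)$ is a sequence of degree
$e_c(X,K)$.

\begin{lemma}\label{monomial}
Work over $\F$. Let $\mu:\Gm^s\to\Gm$ be a monomial $c\,x_1^{e_1}\cdots x_s^{e_s}$ with
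$c\in\F^*$ and all $e_i\neq0$, and let $\mathcal K_1,\ldots,\mathcal K_s$ be Kummer
sheaves. Put
$$\mathcal L=(\mathcal K_1\boxtimes\cdots\boxtimes\mathcal K_s)\otimes
\mathcal L_\psi(x_1+\cdots+x_s),\qquad K=R\mu_!\mathcal L[s-1],$$
and for $a\in\F^*$ put
$$r(a)=\sum_i(-1)^i\dim H^i(K)_a=(-1)^{s-1}e_c(\mu^{-1}(a),\mathcal L).$$
\begin{enumerate}[(i)]
\item $K[1]$ is perverse. That is, $H^i(K)=0$ for $i\ne0,1$, the sheaf $H^1(K)$ has
finite support, and $H^0(K)$ has no nonzero section with finite support.
\item $r(a)$ does not depend on $\mathcal K_1,\ldots,\mathcal K_s$.
\item If $r$ has constant value $R$ on a nonempty open set $V\subset\Gm$, then $K|_V$ is
a lisse sheaf of rank $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The map $\mu$ is affine and $\mathcal L[s]$ is perverse. By Artin's theorem
\cite[4.1.2]{BBD}, $K[1]$ lies in ${}^pD^{\geq0}$. This says that $H^i(K)=0$ for $i<0$
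and that $H^0(K)$ has no nonzero section with finite support.

We prove the remaining assertions by induction on $s$. For $s=0$, $K$ is a skyscraper
sheaf in degree $1$. For $s>0$, let $K'$ be the complex attached to $c$ and the first
$s-1$ variables. Given $a$, choose $b$ with $b^{e_s}=a$, and project $\mu^{-1}(a)$ to
the coordinate $t=x_s/b$. Since $\mathcal K_s$ is translation invariant, proper base
change gives
$$K_a\cong R\Gamma_c\big(\Gm,M\otimes\mathcal L_\psi(bt)\big)[1],\qquad
M=[t\mapsto t^{-e_s}]^*K'\otimes\mathcal K_s.$$
Note that $M$ does not depend on $a$. By induction, $H^i(M)=0$ for $i>1$ and $H^1(M)$
has finite support. Hence $H^i(K)_a=0$ for $i>1$, and $H^1(K)_a$ is a quotient of
$H^2_c(\Gm,H^0(M)\otimes\mathcal L_\psi(bt))$. Let $W$ be a dense open set on which
$H^0(M)$ is lisse. The last group is nonzero only if $\mathcal L_\psi(-bt)|_W$ is a
quotient of $H^0(M)|_W$. These rank one sheaves are pairwise nonisomorphic as $b$
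varies, so this happens for only finitely many $b$.

(ii) Let $X=\mu^{-1}(a)$, let $x_i:X\to\Gm$ be a coordinate, and let $\mathcal K$ be a
Kummer sheaf. Tensoring with $\mathcal K$ changes no term on the right of \eqref{GOS}.
By the projection formula,
$$e_c(X,\mathcal L\otimes x_i^*\mathcal K)=e_c(\Gm,Rx_{i!}\mathcal L\otimes\mathcal K)
=e_c(\Gm,Rx_{i!}\mathcal L)=e_c(X,\mathcal L).$$

(iii) Let $h$ be the generic rank of $H^0(K)$. By (i), each stalk of $H^0(K)$ injects
into the generic stalk, so
$$r(a)=\dim H^0(K)_a-\dim H^1(K)_a\leq\dim H^0(K)_a\leq h.$$
Equality holds for almost all $a$. Thus $R=h$, and equality holds everywhere on $V$.
So $H^1(K)|_V=0$, and the specialization maps of $H^0(K)$ at the points of $V$ are
bijective, which means that $H^0(K)|_V$ is lisse.
\end{proof}

\subsection{Gauss sums}
Let $E$ be a finite extension of $\F_q$. We keep the same letter for an additive or
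multiplicative character and for its composite with the trace or the norm from a larger
field. For a character $\rho$ of $E^*$, put
$g_E(\rho)=-\sum_{x\in E^*}\rho(x)\psi(x)$. This is never zero. If $j$ divides $|E^*|$,
the two Hasse--Davenport relations \cite[Theorems 11.5.2 and 11.3.5]{BEW} are
$$g_{E_\nu}(\rho)=g_E(\rho)^\nu,\qquad
\prod_{\eta^j=1}g_E(\rho\eta)=\rho(j)^{-j}g_E(\rho^j)\prod_{\eta^j=1}g_E(\eta).$$

\begin{lemma}\label{HD}
Suppose $j$ divides $|E^*|$. Let $\eta_1,\ldots,\eta_j$ be the characters of $E^*$ of
order dividing $j$, and put $C_j=\prod_ig_E(\eta_i)$. For all $\nu\geq1$ and
$b\in E_\nu^*$,
$$(-1)^{j-1}\sum_{\substack{x_i\in E_\nu^*\\x_1\cdots x_j=b}}\
\prod_{i=1}^j\eta_i(x_i)\psi(x_i)
=C_j^\nu\sum_{\substack{u\in E_\nu^*\\ u^j=b}}\psi(ju).$$
\end{lemma}

\begin{proof}
Multiply by $\rho(b)$, where $\rho$ is any character of $E_\nu^*$, and sum over $b$.
The left side gives $-\prod_ig_{E_\nu}(\rho\eta_i)$, and the right side gives
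$-C_j^\nu\rho(j)^{-j}g_{E_\nu}(\rho^j)$. These agree by the two relations above.
\end{proof}

\section{Proof of the theorem}

Put $d=n+1$. On $Y=T\times\Gm\times\mathbb A^1$, with coordinates $(x,y,z)$, consider
$$\mathcal F=\mathcal K_\chi\otimes\mathcal L_\psi\big(y+z-yz\,\bT(x)\big),\qquad
\pi(x,y,z)=\bN(x).$$
Let $\pi^\circ$ be the restriction of $\pi$ to the open set $z\ne0$, and define
$$\mathcal H=R\pi^\circ_!\mathcal F(1)[n+2].$$

\begin{lemma}\label{triangle}
There is a distinguished triangle
$\mathcal H[-n]\to\EIK\to R\bN_!\mathcal K_\chi(1)[1]\to$.
\end{lemma}

\begin{proof}
The cohomology with compact support of $\mathcal L_\psi(bz)$ on the $z$-line is zero
for $b\ne0$. So the direct image with compact support of $\mathcal F$ on $T\times\Gm$
is supported on the closed subscheme $y\,\bT(x)=1$, which is a copy of $U$. Above this
subscheme, $\mathcal F$ is the inverse image of
$\mathcal K_\chi\otimes\mathcal L_\psi(1/\bT)$ on $U\times\mathbb A^1$. Therefore
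$R\pi_!\mathcal F\cong\EIK(-1)[-2]$.

On the closed set $z=0$ we have $\mathcal F=\mathcal K_\chi\boxtimes\mathcal L_\psi$.
Excision of $0$ from $\mathbb A^1$ gives
$R\Gamma_c(\mathbb G_{m,\F},\mathcal L_\psi)\cong\Ql[-1]$, with trivial Frobenius
action. So this set contributes $R\bN_!\mathcal K_\chi[-1]$, and the excision triangle
on $Y$ is
$$R\pi^\circ_!\mathcal F\to\EIK(-1)[-2]\to R\bN_!\mathcal K_\chi[-1]\to.$$
Now apply $(1)[2]$.
\end{proof}

Over $\F$, identify $T$ with $\Gm^d$. On the set $z\neq 0$, take $-yzx_1,\ldots,-yzx_d$
as new coordinates in place of $x_1,\ldots,x_d$, and call them $x_1,\ldots,x_d$ again.
Then $y+z-yz\,\bT(x)$ becomes $x_1+\cdots+x_d+y+z$, and $\pi^\circ$ becomes the monomial
$$\mu(x,y,z)=\frac{x_1\cdots x_d}{(-yz)^d}.$$
By multiplicativity, $\mathcal K_\chi$ becomes an external product of Kummer sheaves in
the $d+2$ variables. Thus \emph{over $\F$, the complex $\mathcal H$ is the complex $K$
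of Lemma \ref{monomial} for this $\mu$ and $s=d+2$}. It remains to compute the function
$r$.

\begin{lemma}\label{rank}
For $a\in\F^*$ we have
$$r(a)=\begin{cases}
2d&\text{if }k=0,\\
d-1&\text{if }p^k=2\text{ and }a=m^{-d},\\
d&\text{otherwise.}
\end{cases}$$
\end{lemma}

\begin{proof}
Choose a finite extension $E$ of $\F_q$ containing all $m$ solutions of $c^m=a$ and, if
$k>0$, all roots of unity of order dividing $d-m$. Note that $d-m=m(p^k-1)$ is then
prime to $p$. Put $Q=|E|$. Below, $c$ runs over these $m$ solutions and all other
summation variables run over $E_\nu^*$.

By Lemma \ref{monomial} (ii), we may use the trivial Kummer sheaf in the variables
$y,z$, and the Kummer sheaves of any characters $\eta_1,\ldots,\eta_d$ of $E^*$ in the
variables $x_1,\ldots,x_d$. By \ref{euler}, $r(a)$ is then the degree of
$$S_\nu=(-1)^{d-1}\sum_{y,z}\psi(y+z)\sum_{x_1\cdots x_d=a(-yz)^d}\
\prod_{i=1}^d\eta_i(x_i)\psi(x_i).$$
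We shall use the following identity, obtained by summing first over $z$:
\begin{equation}\label{yz}
\sum_{y,z}\psi(y+z-tyz)=Q^\nu\psi(1/t)+1\qquad(t\in E_\nu^*).
\end{equation}

\emph{Case $k=0$.} Here $d=m$. Let the $\eta_i$ be the characters of order dividing $d$.
The solutions of $u^d=a(-yz)^d$ are $u=-cyz$. So Lemma \ref{HD} and \eqref{yz} give
$$S_\nu=C_d^\nu\sum_c\sum_{y,z}\psi(y+z-dcyz)
=C_d^\nu\sum_c\Big(Q^\nu\psi\Big(\frac1{dc}\Big)+1\Big).$$
Since $1/(dc)\in E$, the value of $\psi$ here is the $\nu$-th power of its value for
$\nu=1$. Each $c$ therefore contributes $2$ to the degree, and $r(a)=2d$.

\emph{Case $k>0$.} Put $P=p^k$. Let the first $m$ of the $\eta_i$ be the characters of
order dividing $m$, and let the remaining ones be the characters of order dividing
$d-m$. Apply Lemma \ref{HD} to both groups of variables. Since $d-m=-m$ in $E$, we get
$$S_\nu=-C^\nu\sum_{u^mv^{d-m}=a(-yz)^d}\psi(y+z+mu-mv),\qquad C=C_mC_{d-m}.$$
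The solutions of the equation under the sum are $u=-c\,v^{1-P}y^Pz^P$. The normalization
of $\psi$ gives $\psi(y+z)=\psi(y^P+z^P)$, and the $P$-th power map permutes $E_\nu^*$.
So we may sum over $y^P,z^P$ in place of $y,z$. Using \eqref{yz} and
$\sum_v\psi(-mv)=-1$, we find
\begin{align*}
S_\nu&=-C^\nu\sum_c\sum_v\psi(-mv)\sum_{y,z}\psi(y+z-mc\,v^{1-P}yz)\\
&=C^\nu\sum_c\Big(1-Q^\nu\sum_v\psi(f_c(v))\Big),
\qquad\text{where }f_c(v)=\frac{v^{P-1}}{mc}-mv.
\end{align*}
By \ref{euler} and \eqref{GOS}, each $c$ contributes
$1+\Sw_\infty\mathcal L_\psi(f_c)$ to the degree. If $f_c\neq0$, then $f_c$ is a
polynomial of degree $P-1$. This is prime to $p$, so the Swan conductor is $P-1$ and the
contribution is $P$. If $f_c=0$, the contribution is $1$. The latter case occurs exactly
when $P=2$ and $c=m^{-2}$, which forces $a=m^{-2m}=m^{-d}$. Hence $r(a)=mP=d$, except
that $r(m^{-d})=d-1$ when $P=2$.
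\end{proof}

\subsection{Proof of Theorems \ref{main} and \ref{bound}}
The triangle is given by Lemma \ref{triangle}.

For (i), the kernel of $\bN:T\to\Gm$ is a torus, and every geometric fibre of $\bN$ is a
translate of it. If $\chi$ is nontrivial on the rational points of this kernel, then all
stalks of $R\bN_!\mathcal K_\chi$ vanish by \ref{lang}. Otherwise $\chi=\chi_0\circ\bN$,
because $\bN:B^*\to\F_q^*$ is surjective. Then
$\mathcal K_\chi\cong\bN^*\mathcal K_{\chi_0}$, and the projection formula gives the
stated isomorphism.

For (ii) and (iii), let $V=\Gm-\{m^{-d}\}$ if $p^k=2$, and $V=\Gm$ otherwise. By Lemma
\ref{rank} and Lemma \ref{monomial} (iii), $\mathcal H|_V$ is a lisse sheaf of rank $2d$
if $k=0$ and of rank $d$ if $k>0$. In particular it equals
$R^{n+2}\pi^\circ_!\mathcal F(1)|_V$. As $\mathcal F$ is pure of weight $0$, Deligne's
theorem \cite[3.3.1]{D} says that $R^i\pi^\circ_!\mathcal F$ is mixed of weights
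$\leq i$. So $\mathcal H|_V$ is mixed of weights $\leq n$. This proves Theorem
\ref{main}.

Finally, taking Frobenius traces in the triangle at $a\in V(\F_q)$ gives
$$\EIK(\F_q,a)+\frac1q\sum_{x\in B^*,\ \bN(x)=a}\chi(x)
=(-1)^n\,\mathrm{Tr}(\mathrm{Frob}_a,\mathcal H_{\bar a}),$$
and Theorem \ref{bound} follows. \qed

\begin{remark}
Suppose $p^k=2$, so that the exceptional point is $m^{-(n+1)}=1$. Fu and Wan ask what
happens at this point. Lemma \ref{rank} shows that the stalk of $\mathcal H$ there has
Euler characteristic $n$, for every $\chi$. Since the generic rank is $n+1$, the point
must always be removed in Theorem \ref{main} (iii).
\end{remark}

We end with a question about the scope of the method.

\begin{question}
Wan \cite{W} proposes to study the sums in which $1/\bT(x)$ is replaced by an arbitrary
rational function of $\bT(x)$. The change of variables above no longer produces a
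monomial map in that setting. Can the ranks still be found by specializing the
characters?
\end{question}

\end{document}
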